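\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Marked permutations and prime-producing sieves]
{Marked permutations and the limits of prime-producing sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ford and Maynard that a non-negative
sequence satisfying Type I and Type II estimates may vanish at every prime if
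the Type II range is too short. The sequence is given by a formula, in terms
of a permutation with a few randomly marked points, and its Type I estimate
comes from permuting the marks. The argument yields an explicit bound for the
necessary length of the Type II range.

We also give a short proof of their criterion for the Type I and Type II
estimates to force an asymptotic formula for primes. This uses the same
construction, and replaces a long case analysis with a lemma on the multiples
of a single real number.
\end{abstract}

\subjclass[2020]{Primary 11N05, 11N35}
\maketitle

\section{Introduction}

Let $(a_n)$ be a sequence of non-negative weights supported on $x/2<n\le x$.
To estimate the sum $\sum_p a_p$ over primes, one usually chooses a model
$(b_n)$ for which $\sum_p b_p$ is known, and shows that $w_n=a_n-b_n$ cancels
in certain linear and bilinear sums. We use the formulation of Ford and
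Maynard \cite{FM}. Fix $B>0$ and parameters
\begin{equation}\label{eq:Q0}
0<\gamma<1,\qquad 0\le\theta<\tfrac12,\qquad 0<\nu\le1-\theta .
\end{equation}
With $\tau$ the divisor function, the Type I estimate is
\begin{equation}\label{eq:I}
\sum_{m\le x^\gamma}\tau(m)^B\max_{\text{interval }\cJ}
\Big|\ssum{x/2<mr\le x\\ r\in\cJ}w_{mr}\Big|\le\frac{x}{(\log x)^B},\tag{I}
\end{equation}
and the Type II estimate is
\begin{equation}\label{eq:II}
\Big|\ssum{(x/2)^\theta<m\le x^{\theta+\nu}\\ x/2<mr\le x}
\xi_m\kappa_rw_{mr}\Big|\le\frac{x}{(\log x)^B}\tag{II}
\end{equation}
for all complex coefficients with $|\xi_m|\le\tau(m)^B$ and
$|\kappa_r|\le\tau(r)^B$.

Selberg's sequence $a_n=1+\lambda(n)$, with $\lambda$ the Liouville function,
shows that \eqref{eq:I} alone cannot detect primes \cite{Selberg}. Ford and
Maynard proved that adding \eqref{eq:II} does not help if $\nu$ is small in
terms of $\gamma$. They also found exactly when \eqref{eq:I} and
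\eqref{eq:II} imply $\sum_pa_p\sim\sum_pb_p$. Our purpose is to give simple
proofs of these two results, which are Theorems 2.1 and 2.2 of \cite{FM}. No
result of \cite{FM} is assumed. We do not treat its further theorems on
continuity and on special families of parameters.

\subsection{Earlier work}
The only earlier proofs known to us are those in \cite{FM}. There, sequences
are built from functions on polytopes that satisfy an integral form of
\eqref{eq:I}, which is solved by means of a truncated Linnik identity. A
sequence without primes is then obtained from modified Liouville functions,
estimated with the Dickman function. The criterion for an asymptotic uses, in
addition, a general sieve proposition and a case-by-case study of subset sums.

We retain several ideas from \cite{FM}. From Sections 6 and 9 of that paper
we take the plan of breaking the prime factors into small pieces, discarding
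the configurations that meet the Type II range, pushing the weight on primes
below $-1$, and rescaling. The factor $8-2^k$ in \eqref{eq:G}, which provides
the push, is theirs up to normalization. The merging and averaging steps in
our Subsection \ref{sec:comb} and the vectors in Subsection \ref{sec:fail}
come from their Section 10. The bound $1-\gamma\le3\nu$, and the exchange of
one large component for two small ones, occur in their Section 11.

Our construction is also close to Ford's earlier one \cite{Ford} for
Bombieri's asymptotic sieve. There a fixed number of variables are merged in
all possible ways, with coefficients that can be read as signed counts of
permutations. The analogy between prime factors and cycles is classical; see
\cite{ABT}, and \cite{GKM} for its use with sieve weights. What we add is the
random marking of Section \ref{sec:constructions}, which turns the weights
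into probabilities, and the argument based on Lemma \ref{lem:multiples}.

\section{Main results}

In \cite[Section 4]{FM}, $C^-(\gamma,\theta,\nu)$ and $C^+(\gamma,\theta,\nu)$
are defined as the best lower and upper bounds for $\sum_pa_p/\sum_pb_p$ that
follow from \eqref{eq:I} and \eqref{eq:II} when $B$ and $x$ are large, under
some growth and regularity conditions. Only two features of those conditions
matter here. They require $\sum_pb_p\ge x(\log x)^{-O(1)}$, and they allow
bounded $a_n$ with $b_n=1$ (the regularity is then a standard consequence of
the prime number theorem). The claims about $C^\pm$ below are therefore
immediate from the claims about sequences.

\subsection{Short Type II ranges}

\begin{thm}[Minimal Type II range]\label{thm:min}
For each $\gamma\in(0,1)$ there is $\nu_0=\nu_0(\gamma)>0$ with the following
property. Let $0\le\theta<\frac12$, $0<\nu\le\nu_0$ and $B>0$, and let $x$ be
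large in terms of these parameters. Then there are weights $0\le a_n\le3$,
for $x/2<n\le x$, which vanish at every prime and for which $w_n=a_n-1$
satisfies \eqref{eq:I} and \eqref{eq:II}. Hence $C^-(\gamma,\theta,\nu)=0$.
One may take
\begin{equation}\label{eq:nu0}
\nu_0(\gamma)=\exp\Big(-\frac{C}{(1-\gamma)^2}\log\frac2{1-\gamma}\Big)
\end{equation}
with $C$ an absolute constant.
\end{thm}

The explicit value \eqref{eq:nu0} and the bound $a_n\le3$ are not part of the
statement in \cite{FM}. The proof occupies Sections \ref{sec:constructions}
and \ref{sec:min}.

\subsection{When an asymptotic holds}
Throughout the paper we write
\[
c=1-\gamma,\qquad M=\lfloor1/c\rfloor,\qquad
I=[\theta,\theta+\nu],\qquad I'=[1-\theta-\nu,1-\theta].
\]

\begin{thm}[Criterion for an asymptotic]\label{thm:asymp}
Assume \eqref{eq:Q0}, that $\gamma\ge\frac12$, and that either
$\theta+\nu\le\frac12$ or $\theta+\nu=1-\theta$. Consider the conditions
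\begin{align}
&\text{for each integer $n>M$, some $a/n$ with $a\in\NN$ lies in $I$;}
\tag{A1}\label{eq:A1}\\
&\text{some $hc$ with $h\in\NN$ lies in $I\cup I'$.}\tag{A2}\label{eq:A2}
\end{align}
\begin{itemize}
\item[(a)] Suppose that both hold. Let $A>1$, and let $B$ be large in terms
of $A$ and $\gamma$. Then \eqref{eq:I} and \eqref{eq:II} imply
$\sum_pw_p\ll x(\log x)^{-A}$. Hence $C^\pm(\gamma,\theta,\nu)=1$.
\item[(b)] Suppose that at least one fails. Then there is
$\delta=\delta(\gamma,\theta,\nu)>0$ such that, for each $B>0$ and all large
$x$, there are weights $0\le a_n^\pm\le2$ for which $a_n^\pm-1$ satisfies
\eqref{eq:I} and \eqref{eq:II}, while $a_p^-\le1-\delta$ and
$a_p^+\ge1+\delta$ for all primes $p\in(x/2,x]$. Hence
$C^-(\gamma,\theta,\nu)<1<C^+(\gamma,\theta,\nu)$.
\end{itemize}
\end{thm}

These parameters include all those of \cite[Theorem 2.2]{FM}, and the growth
condition on $w_n$ assumed there is not needed. The proof is in Section
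\ref{sec:asymp}, which is independent of Section \ref{sec:min}.

\section{Outline}

The estimate \eqref{eq:II} is trivial if $w_n=0$ whenever $n$ has a divisor
in the Type II range. The difficulty is to impose this on Selberg's example
without losing \eqref{eq:I}.

Represent $n$ by a permutation with one cycle for each prime factor $p$, of
length roughly proportional to $\log p$. Divisors correspond to unions of
cycles. Summing over the multiples of $m\le x^\gamma$ corresponds to fixing
some cycles and summing over all permutations of the remaining points, and
these points make up a proportion at least about $c$ of the whole.

Now mark $K$ points at random, and cut the cycles at the marks. Suppose that
the resulting arcs cover everything and are all short. Then at least two marks
lie outside the fixed cycles. Composing with the transposition of two such
marks changes the number of cycles by one, and \emph{leaves the arcs
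unchanged}. Thus \eqref{eq:I} holds for
\[
w_n=\lambda(n)\cdot\mathbb P(\text{the arcs cover, are short, and have
property }X),
\]
whatever the property $X$ of the arc lengths may be (for the passage back to
integers, $X$ should exclude tiny arcs). We let $X$ say that no union of arcs
falls in the Type II range, and then \eqref{eq:II} holds too. Plainly
$|w_n|\le1$. If $K$ is large and $\nu$ is small, a union bound shows that
$w_p$ is close to $-1$. A small correction of the same kind makes it exactly
$-1$, giving Theorem \ref{thm:min}.

If the probability for a single cycle is merely bounded away from zero, we
obtain Theorem \ref{thm:asymp} (b). If there is no suitable list of arc
lengths at all, then Heath-Brown's identity gives an asymptotic. What remains
for Theorem \ref{thm:asymp} (a) is to show that \eqref{eq:A1} and
\eqref{eq:A2} exclude every such list.

\section{Notation and basic tools}

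The letter $p$ denotes a prime, $\NN=\{1,2,\dots\}$ and $[s]=\{1,\dots,s\}$.
A \emph{subsum} of a vector is the sum of a subset of its components. We
always take $x$ large. Implied constants may depend on $\gamma,\theta,\nu$
and on the parameter $\eta$ of Section \ref{sec:constructions}.

For a permutation $\sigma$ of a finite set, possibly empty, $|\sigma|$ is the
size of the set and $k(\sigma)$ is the number of cycles. We write
$\rho\oplus\sigma$ for the permutation of the disjoint union that acts as
$\rho$ on one part and as $\sigma$ on the other, and $\zeta_N$ for a cycle of
length $N$. The proportion of $\sigma\in S_s$ with exactly $h_j$ cycles of
length $j$ for each $j$, where $\sum_jjh_j=s$, is
\begin{equation}\label{eq:cauchy}
\prod_j\frac1{j^{h_j}h_j!},
\end{equation}
and we have
\begin{equation}\label{eq:stirling}
\sum_{\pi\in S_r}y^{k(\pi)}=y(y+1)\cdots(y+r-1).
\end{equation}
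For both facts see \cite[Section 1.3]{Stanley}. We use the prime number
theorem in the form \cite[Theorem 6.9]{MV}
\begin{equation}\label{eq:pnt}
\#\{p\le y\}=\int_2^y\frac{dt}{\log t}+O\big(ye^{-c_0\sqrt{\log y}}\big),
\end{equation}
where $c_0>0$ is absolute. For Theorem \ref{thm:asymp} (a) only, we need
Heath-Brown's identity \cite{HB}: for $J\in\NN$ and $n\le x$,
\begin{equation}\label{eq:HB}
\Lambda(n)=\sum_{j=1}^J(-1)^{j-1}\binom Jj
\ssum{d_1\cdots d_{2j}=n\\ d_{j+1},\dots,d_{2j}\le x^{1/J}}
(\log d_1)\mu(d_{j+1})\cdots\mu(d_{2j}).
\end{equation}

\section{Constructions}\label{sec:constructions}

Fix $\eta\in(0,c)$, and put
\[
L=\exp\big((\log x)^{1/3}\big),\qquad \Delta=\frac{\log x}{L},\qquad
\ell(p)=\Big\lceil\frac{\log p}{\Delta}\Big\rceil.
\]
For $n=p_1\cdots p_k$, with repeated primes allowed, let $\sigma_n$ be a
permutation with cycle lengths $\ell(p_1),\dots,\ell(p_k)$, and let
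$\ell(n)=|\sigma_n|$. The sizes that we wish to avoid form the set
\[
\cE=\NN\cap\big((0,\eta L]\cup[(\theta-\eta)L,(\theta+\nu+\eta)L]\big).
\]

\subsection{From permutations to integers}

\begin{prop}[Transfer]\label{prop:transfer}
Let $F$ be a function on permutations with values in $[-2,2]$, depending only
on the cycle type. Suppose that
\begin{itemize}
\item[(a)] $F(\sigma)=0$ if some union of cycles of $\sigma$ has size in $\cE$;
\item[(b)] $\sum_{\sigma\in S_s}F(\rho\oplus\sigma)=0$ for every permutation
$\rho$ and every integer $s>(c-\eta)L$.
\end{itemize}
If $x$ is large in terms of $B,\gamma,\theta,\nu,\eta$, then
$w_n=F(\sigma_n)$, for $x/2<n\le x$, satisfies \eqref{eq:I} and \eqref{eq:II}.
\end{prop}

\begin{proof}
Call $n$ \emph{rough} if $\ell(p)>\eta L$ for all $p\mid n$. By (a),
$F(\sigma_n)=0$ unless $n$ is rough. The prime factors of a rough number
exceed $x^{\eta/2}$, so for rough $r\le x$ we have
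\begin{equation}\label{eq:round}
\log r\le\Delta\ell(r)\le\log r+2\Delta/\eta .
\end{equation}
The first inequality holds for every $r$.

If a rough $n\le x$ has a divisor $m\in((x/2)^\theta,x^{\theta+\nu}]$, then
$m>1$, and $\ell(m)\in\cE$ by \eqref{eq:round}. Hence $w_n=0$ by (a), and
every term in \eqref{eq:II} vanishes.

Since $\sum_{m\le x}\tau(m)^B/m\ll_B(\log x)^{2^B}$, and $\Delta$ is smaller
than any fixed negative power of $\log x$, \eqref{eq:I} will follow from
\begin{equation}\label{eq:goal}
\sum_{y_1<r\le y_2}F(\sigma_m\oplus\sigma_r)\ll\frac{\Delta x}{m}
\qquad\Big(m\le x^\gamma,\ \ \frac x{2m}\le y_1\le y_2\le\frac xm\Big).
\end{equation}
We replace the range of summation by $\log y_1<\Delta\ell(r)\le\log y_2$. By
\eqref{eq:round}, this affects only those rough $r$ within a factor
$e^{2\Delta/\eta}$ of $y_1$ or $y_2$, and there are
$O(\Delta x/m+1)=O(\Delta x/m)$ of these. Every $r$ in the new range is at
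most $x/m$, and $s=\ell(r)$ satisfies $(c-\eta)L<s\le L$.

Fix such an $s$. For $\eta L<j\le L$, the number $q_j$ of primes with
$\ell(p)=j$ is, by \eqref{eq:pnt},
\[
q_j=\int_{j-1}^j\frac{e^{u\Delta}}u\,du
+O\big(e^{j\Delta-c_0\sqrt{(\eta/2)\log x}}\big)
=(1+O(\Delta))\frac{e^{j\Delta}}j .
\]
In particular $q_j\ge1/\Delta$. Consider a cycle type in $S_s$ with $h_j$
cycles of length $j$, where $h_j=0$ for $j\le\eta L$. It has at most $1/\eta$
cycles, so the number of $r$ for which $\sigma_r$ has this type is
\[
\prod_{\eta L<j\le L}\binom{q_j+h_j-1}{h_j}
=(1+O(\Delta))\,e^{s\Delta}\prod_j\frac1{j^{h_j}h_j!}.
\]
All other cycle types contribute nothing, by (a). Comparing with
\eqref{eq:cauchy}, we get
\[
\sum_{\ell(r)=s}F(\sigma_m\oplus\sigma_r)
=\frac{e^{s\Delta}}{s!}\sum_{\sigma\in S_s}F(\sigma_m\oplus\sigma)
+O\big(\Delta\cdot\#\{r:\ell(r)=s\}\big).
\]
The main term is zero by (b). Summing over $s$ gives \eqref{eq:goal}.
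\end{proof}

\subsection{Marked permutations}
Let $D$ be a positive integer, to be chosen in each application.

\begin{defn}[Arcs and good sets of marks]
Let $\sigma$ be a permutation of $V$, and let $T\subseteq V$. The \emph{arc}
of $t\in T$ is $\{t,\sigma t,\dots,\sigma^{j-1}t\}$, where $j\ge1$ is least
with $\sigma^jt\in T$. We call $T$ \emph{good} for $\sigma$ if the arcs cover
$V$, each arc has size at most $D$, and no union of arcs has size in $\cE$.
Let $P_K(\sigma)$ be the proportion of $K$-element subsets of $V$ that are
good, with $P_K(\sigma)=0$ if $|V|<K$.
\end{defn}

The arcs are disjoint, and $P_K$ depends only on the cycle type. If $T$ is
good then every cycle is a union of arcs. Therefore $P_K$ satisfies condition
(a) of Proposition \ref{prop:transfer}, and $P_K(\sigma)=0$ when
$k(\sigma)>K$. The next lemma supplies condition (b).

\begin{lem}[Cancellation]\label{lem:cancel}
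Let $z,K\in\NN$. For every permutation $\rho$ and every integer $s>zD$,
\[
\sum_{\sigma\in S_s}(-z)^{k(\rho\oplus\sigma)}P_K(\rho\oplus\sigma)=0 .
\]
\end{lem}

\begin{proof}
It suffices to show, for each fixed $T$, that the sum of $(-z)^{k(\sigma)}$
vanishes over those $\sigma\in S_s$ for which $T$ is good for
$\rho\oplus\sigma$. Take such a $\sigma$, and let $U=T\cap[s]$. The arcs of
the points of $U$ cover $[s]$, so $|U|\ge s/D>z$.

Let $\pi\in\Sym(U)$, extended to $[s]$ by the identity. For each $v\in[s]$,
either $\pi\sigma v=\sigma v\notin U$, or both $\pi\sigma v$ and $\sigma v$
lie in $U$. So $\pi\sigma$ has the same arcs as $\sigma$, and our sum runs
over a union of cosets $\Sym(U)\sigma$.

Let $\sigma^*\in\Sym(U)$ send each point of $U$ to the next point of $U$ on
its $\sigma$-cycle. Then $(\pi\sigma)^*=\pi\sigma^*$. Every cycle of
$\pi\sigma$ meets $U$, so $k(\pi\sigma)=k(\pi\sigma^*)$. By
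\eqref{eq:stirling}, the sum over the coset is
\[
\sum_{\pi\in\Sym(U)}(-z)^{k(\pi\sigma^*)}=(-z)(1-z)\cdots(|U|-1-z)=0.\qedhere
\]
\end{proof}

A prime corresponds to a single cycle $\zeta_N$, which we realize as
$v\mapsto v+1$ on $\ZZ/N\ZZ$. Goodness is invariant under rotation, so in
computing $P_K(\zeta_N)$ we may restrict to sets $T$ containing $0$. Such a set
is determined by its successive arc sizes $l_1,\dots,l_K$. Thus, for $N\ge K$,
\begin{equation}\label{eq:comp}
P_K(\zeta_N)=\mathbb P\big(\text{all $l_i\le D$, and no subsum of
$(l_1,\dots,l_K)$ lies in $\cE$}\big),
\end{equation}
where $(l_1,\dots,l_K)$ is uniformly distributed among the $K$-tuples of
positive integers with sum $N$.

\begin{lem}[A single cycle]\label{lem:cycle}
If $2\le K\le N$ and $N\notin\cE$, then
\[
P_K(\zeta_N)\ge1-Ke^{-(K-1)D/N}-2^KK|\cE|/N .
\]
\end{lem}

\begin{proof}
The nonzero marks form a random $(K-1)$-element subset of $[N-1]$. If $l_1>D$
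then they all avoid $[D]$, which has probability at most $e^{-(K-1)D/N}$. If
$1\le j<K$ and $l_1+\dots+l_j\in\cE$, then one of them lies in $\cE$, which
has probability at most $(K-1)|\cE|/(N-1)\le K|\cE|/N$. The distribution of
$(l_1,\dots,l_K)$ is symmetric, so the same bounds hold for each $l_i$ and
each nonempty proper subsum. Now apply the union bound in \eqref{eq:comp}.
\end{proof}

\section{A sequence with no primes}\label{sec:min}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $H\ge3$, and then $K\ge H$, be the least integers with
\[
He^{-(H-1)c/4}\le\tfrac14,\qquad Ke^{-(K-1)c/4}\le2^{-H},
\]
and put
\[
\eta=\frac{c\,2^{-H-K}}{5K},\qquad D=\lfloor cL/3\rfloor .
\]
We prove the theorem for all $\nu\le\eta$. This gives \eqref{eq:nu0}, since
$H\ll c^{-1}\log(2/c)$ and $K\ll H/c$ with absolute implied constants.

For a permutation $\sigma$ with $k$ cycles, define
\begin{equation}\label{eq:G}
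G(\sigma)=(-1)^k\Big(P_K(\sigma)+\frac{8-2^k}{2^H}\,P_H(\sigma)\Big).
\end{equation}
This is a linear combination of $(-1)^kP_K$, $(-1)^kP_H$ and $(-2)^kP_H$. As
$2D<(c-\eta)L$, Lemma \ref{lem:cancel} and the remarks before it show that $G$
satisfies (a) and (b) of Proposition \ref{prop:transfer}.

We have $P_H(\sigma)=0$ unless $k\le H$, so the second term in the parentheses
in \eqref{eq:G} lies in $[-1,1]$. Hence $|G|\le2$, and $G(\sigma)\ge-1$ when
$k$ is even. When $k\ge3$ is odd that term is at most $0$, and again
$G(\sigma)\ge-1$. Thus
\begin{equation}\label{eq:composite}
G(\sigma)\ge-1\qquad(k(\sigma)\ge2).
\end{equation}

Now let $p\in(x/2,x]$ and $N=\ell(p)$, so that $N=(1+o(1))L$ uniformly in $p$.
Since $\theta<\frac12$ and $\nu\le\eta<\frac15$, we have
$\cE\subseteq(0,0.9L]$ and $|\cE|\le4\eta L+1$. So $N\notin\cE$,
$|\cE|/N\le5\eta$ and $D/N\ge c/4$. Lemma \ref{lem:cycle} gives
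\[
P_K(\zeta_N)\ge1-2\cdot2^{-H},\qquad
P_H(\zeta_N)\ge1-\tfrac14-2^{-H}\ge\tfrac12,
\]
and therefore
\begin{equation}\label{eq:prime}
-G(\zeta_N)\ge1-2\cdot2^{-H}+3\cdot2^{-H}>1 .
\end{equation}

Finally, put
\[
F(\sigma)=\frac{G(\sigma)}{\max\big(1,-G(\zeta_{|\sigma|})\big)},
\qquad a_n=1+F(\sigma_n),
\]
where $\zeta_0$ is the empty permutation. The denominator is at least $1$ and
depends only on $|\sigma|$, so $F$ satisfies all the hypotheses of Proposition
\ref{prop:transfer}. Hence $a_n-1$ satisfies \eqref{eq:I} and \eqref{eq:II}.
By \eqref{eq:prime}, $a_p=0$ for all primes $p\in(x/2,x]$. By
\eqref{eq:composite} and $|F|\le2$, we have $0\le a_n\le3$ for all other
$n\in(x/2,x]$.
\end{proof}

\section{The criterion for an asymptotic}\label{sec:asymp}

In this section the parameters are as in Theorem \ref{thm:asymp}. Call a
vector, of any dimension, an \emph{obstruction} if its components lie in
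$(0,c)$, their sum is $1$, and no nonempty subsum lies in $I$. The
combinatorial content of the theorem is the following statement, which we
prove last.

\begin{prop}\label{prop:comb}
If \eqref{eq:A1} and \eqref{eq:A2} hold, then there is no obstruction.
\end{prop}

\subsection{Proof of Theorem \ref{thm:asymp} (a)}
Each prime $p\le x^{1/2}\le x^\gamma$ has at most one power in $(x/2,x]$. So
\eqref{eq:I}, with $m=p$ and one-point intervals, gives
\[
\sum_pw_p=\sum_n\frac{\Lambda(n)w_n}{\log n}+O\Big(\frac x{(\log x)^B}\Big).
\]
We insert \eqref{eq:HB} with $J=M+1>1/c$, and fix $j\le J$. Every tuple
$(d_1,\dots,d_{2j})$ that occurs, with product $n\in(x/2,x]$, satisfies at
least one of the conditions
\begin{align*}
(\mathrm I_i)&\quad n/d_i\le x^\gamma&&(1\le i\le j),\\
(\mathrm{II}_S)&\quad (x/2)^\theta<\textstyle\prod_{i\in S}d_i\le x^{\theta+\nu}
&&(\emptyset\ne S\subseteq[2j]).
\end{align*}
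Indeed, for $i>j$ we have $d_i\le x^{1/J}<n/x^\gamma$. So if every
$(\mathrm I_i)$ fails, then $d_i<n/x^\gamma\le n^c$ for all $i$. Proposition
\ref{prop:comb}, applied to the nonzero numbers among $\log d_i/\log n$, then
gives a subproduct which exceeds $1$ and lies in $[n^\theta,n^{\theta+\nu}]$.

List the conditions with $(\mathrm I_1),\dots,(\mathrm I_j)$ first, and split
the sum according to the first condition that holds. We take $B\ge2J$, and
show that each piece is $\ll x(\log x)^{O_J(1)-B}$. This proves (a).

In the piece belonging to $(\mathrm I_i)$, fix all the variables except $d_i$.
Their product $m$ is at most $x^\gamma$, and each $m$ arises in at most
$\tau(m)^{2J}$ ways. The failure of the earlier conditions confines $d_i$ to
an interval. The weight $1/\log(md_i)$, or $(\log d_1)/\log(md_1)$ when $i=1$,
is monotonic in $d_i$ and at most $1$, and the other factors have product at
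most $\log x$ in modulus. By partial summation and \eqref{eq:I}, the piece is
$\ll x(\log x)^{1-B}$.

In the piece belonging to $(\mathrm{II}_S)$ we separate the variables in the
standard way. For any interval $\cJ$ there is a function $\phi$ with
\begin{equation}\label{eq:fourier}
1_{d\in\cJ}=\int_\RR d^{\,it}\phi(t)\,dt\quad(d\in\NN,\ d\le x),
\qquad\int_\RR|\phi(t)|\,dt\ll\log x .
\end{equation}
To see this, let $d'$ and $d''$ be the least and greatest integers in
$\cJ\cap[1,x]$ (if there are none, take $\phi=0$). Apply Fourier inversion to
the trapezoid that equals $1$ on $[\log d',\log d'']$ and falls to $0$ over a
distance $1/x$ on each side. Its transform is
$\ll\min(\log x,|t|^{-1},xt^{-2})$.

The failure of each earlier condition has indicator $1-1_{d\in\cJ}$, where $d$
is a subproduct of the $d_i$ and $\cJ$ is a fixed interval. Multiply out these
$O_J(1)$ factors and use \eqref{eq:fourier}. At the cost of a factor
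$(\log x)^{O_J(1)}$, we are left with sums
\[
\ssum{(x/2)^\theta<m\le x^{\theta+\nu}\\ x/2<mr\le x}
\frac{\xi_m\kappa_rw_{mr}}{\log(mr)},
\qquad|\xi_m|\le\tau(m)^{2J},\quad|\kappa_r|\le\tau(r)^{2J},
\]
where $m=\prod_{i\in S}d_i$. Here $m\ge2$, and
$1/\log(mr)=\int_0^\infty2^{-u}(2/m)^ur^{-u}\,du$. Applying \eqref{eq:II} for
each $u$, we see that such a sum is $\ll x(\log x)^{-B}$. \qed

\subsection{Proof of Theorem \ref{thm:asymp} (b)}\label{sec:fail}
If \eqref{eq:A1} fails at $n$, then $(1/n,\dots,1/n)$ is an obstruction. If
\eqref{eq:A2} fails, then so is $(t,\dots,t,1-Mt)$, with $M$ copies of a
number $t$ slightly less than $c$. Indeed, its components lie in $(0,c)$
because $\frac1{M+1}<c\le\frac1M$. Its nonempty proper subsums are $ht$ and
$1-ht$ for $1\le h\le M$, and these avoid the closed set $I$ because $hc$ and
$1-hc$ do. Also $1\notin I$, since otherwise $I=[0,1]$ would contain $c$.

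Let $(u_1,\dots,u_K)$ be an obstruction. For small $\eta>0$ it lies in the
open set
\[
\cU=\{\mathbf v\in(\eta,c-\eta)^K:\text{no nonempty subsum of $\mathbf v$
lies in }[\theta-\eta,\theta+\nu+\eta]\}.
\]
Choose $\eps>0$ so that $\cU$ contains every $\mathbf v$ with
$\max_i|v_i-u_i|\le K\eps$, and take $D=\lfloor(c-\eta)L\rfloor$. By Lemma
\ref{lem:cancel} with $z=1$ and Proposition \ref{prop:transfer}, the weights
\[
a_n^\pm=1\mp\lambda(n)P_K(\sigma_n)\in[0,2]
\]
are such that $a_n^\pm-1$ satisfies \eqref{eq:I} and \eqref{eq:II}.

Let $p\in(x/2,x]$ and $N=\ell(p)=(1+o(1))L$. There are at least
$(\eps L)^{K-1}$ choices of integers $l_1,\dots,l_{K-1}$ with
$|l_i/L-u_i|\le\eps$. For each of them, setting $l_K=N-l_1-\dots-l_{K-1}$
gives $(l_1,\dots,l_K)/L\in\cU$, so the event in \eqref{eq:comp} occurs. There
are at most $(2L)^{K-1}$ tuples in all. Hence
$P_K(\sigma_p)\ge(\eps/2)^{K-1}$, and we take this number for $\delta$. \qed

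\subsection{Proof of Proposition \ref{prop:comb}}\label{sec:comb}
An obstruction has more than $1/c$ components, so one of them is at most
$1/(M+1)$. If $\theta=0$ then this component lies in $I$ by \eqref{eq:A1}, and
we are done. If $\theta+\nu=1-\theta$, then \eqref{eq:A1} and \eqref{eq:A2}
remain true, by symmetry, when $I$ is shrunk to $[\theta,\frac12]$. So we may
assume that
\[
0<\theta<\theta+\nu\le\tfrac12 .
\]

\begin{lem}[Multiples of a single number]\label{lem:multiples}
Assume \eqref{eq:A1} and \eqref{eq:A2}. Then
\begin{itemize}
\item[(a)] every $t\in(0,c]$ has an integer multiple in $I\cup I'$;
\item[(b)] every $t\in(0,c]$ has an integer multiple in $[\theta,\theta+2\nu]$;
\item[(c)] every $u$ with $2\nu<u\le c-\nu$ lies in $I$.
\end{itemize}
\end{lem}

\begin{proof}
Let $n=\lfloor1/t\rfloor+1>M$ and $t'=\min(c,\frac1{n-1})$, so that
$1/n<t\le t'$. By \eqref{eq:A1} we can write $n=a+b$ with $a/n\in I$ and
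$b/n\in I'$, and then $1\le a\le b$. The number $t'$ has a multiple in
$I\cup I'$, by \eqref{eq:A2} if $t'=c$, and by \eqref{eq:A1} at $n-1$ if
$t'<c$.

Suppose that $at'>\theta+\nu$ and $bt'>1-\theta$. As $(a+b-1)t'\le1$, we get
$(a-1)t'<\theta$ and $(b-1)t'<1-\theta-\nu$. The multiples of $t'$ then skip
both $I$ and $I'$, a contradiction. Hence $at\le\theta+\nu$ or
$bt\le1-\theta$. Since $t>1/n$, this means that $at\in I$ or $bt\in I'$, which
proves (a). It also shows that $a(t-1/n)\le\nu$ or $b(t-1/n)\le\nu$. As
$a\le b$, the first inequality holds in either case. So
$\theta\le at\le\theta+2\nu$, which proves (b).

For (c), let $h=\lceil\theta/c\rceil\ge1$. Part (b) with $t=c$ gives
$hc\le\theta+2\nu$. For $0<t<\theta/h$ it gives $(h+1)t\le\theta+2\nu$, and
letting $t\to\theta/h$ we find that $\theta\le2h\nu$. If $h\ge2$, these two
inequalities give $c\le3\nu$, and (c) is vacuous. If $h=1$, they say that
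$c-\nu\le\theta+\nu$ and $\theta\le2\nu$, which gives (c).
\end{proof}

Suppose that an obstruction exists. Choose one with as few components as
possible and, subject to this, with as few distinct values as possible. Each
subsum, including the empty one, is either \emph{low} (less than $\theta$) or
\emph{high} (greater than $\theta+\nu$). Two subsums that differ by at most
$\nu$ are of the same kind. We make three observations.

\begin{itemize}
\item[(i)] \emph{Any two components have sum at least $c$.} Otherwise we could
merge them.

\item[(ii)] \emph{Distinct values differ by more than $\nu$.} Otherwise, take
two values within $\nu$ of each other, and replace all the components having
either value by their mean. A new subsum that uses $j$ of these components is
the average of the old subsums obtained by choosing the $j$ components in all
possible ways. Those old subsums are linked by exchanges that alter the sum by
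at most $\nu$, so they are all low or all high. Thus the new vector is an
obstruction with fewer distinct values.

\item[(iii)] \emph{After one smallest component is removed, the others are not
all equal.} If they all equal $t$, then every multiple of $t$ in $(0,1)$ is a
subsum. By Lemma \ref{lem:multiples} (a), such a subsum or its complement lies
in $I$.
\end{itemize}

If the smallest component were at most $\nu$, then the others would lie in
$[c-\nu,c)$ by (i), and so be equal by (ii), contrary to (iii). By Lemma
\ref{lem:multiples} (c), every component therefore lies in $(\nu,2\nu]$ or in
$(c-\nu,c)$. By (ii) and (iii) there are exactly two values $u<v$, with
$u\le2\nu$ and $v-u>\nu$, and their multiplicities $r$ and $s$ satisfy $r\ge2$
and $s\ge1$. By (i), $2u\ge c>v$. Hence
\begin{equation}\label{eq:swap}
0<2u-v=u-(v-u)<\nu .
\end{equation}

Put $n=r+2s$. Since $ru+sv=1$ and $v<2u$, we have $1/n<u<c$, so $n>M$. We
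shall show that \eqref{eq:A1} fails at $n$. Give the subsum $iu+jv$, where
$0\le i\le r$ and $0\le j\le s$, the \emph{weight} $i+2j$. With
$\omega=r(u-1/n)=s(2/n-v)>0$, we have
\begin{equation}\label{eq:weight}
iu+jv=\frac{i+2j}n+\omega\Big(\frac ir-\frac js\Big).
\end{equation}

Add up the components in decreasing order until the sum first becomes high.
Let this sum be $iu+jv$, and call its weight $a+1$. Either $i=0$ or $j=s$, so
\eqref{eq:weight} gives
\[
\frac{a+1}n\ge iu+jv>\theta+\nu .
\]
There is a low subsum of weight $a$. If $i\ge1$, the previous partial sum is
one. If $i=0$, then $(j-1)v<\theta$, so $jv\le\theta+2\nu$ by Lemma
\ref{lem:multiples} (b). Then $u+(j-1)v<jv-\nu\le\theta+\nu$, so this subsum,
which has weight $a$, is low.

Among the low subsums of weight $a$, take $i'u+j'v$ with $i'$ maximal. By
\eqref{eq:swap}, exchanging one $v$ for two $u$'s keeps a subsum low. Hence
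$j'=0$ or $i'\ge r-1\ge r/2$. In the second case $j'<s/2$, because a low
subsum is less than $\frac12$. In both cases $i'/r\ge j'/s$, and
\eqref{eq:weight} gives
\[
\frac an\le i'u+j'v<\theta .
\]
Thus $I$ lies strictly between $a/n$ and $(a+1)/n$, contradicting
\eqref{eq:A1}. This proves Proposition \ref{prop:comb}, and with it Theorem
\ref{thm:asymp}. \qed

\end{document}
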